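\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Chamber transitive geometries of every Coxeter type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every Coxeter diagram is shown to be the type of a thick chamber transitive
geometry. When the diagram contains $C_3$ or $H_3$, the geometry can be chosen
so that no building covers it. A second construction realizes arbitrarily
prescribed infinite generalized polygons as residues.
\end{abstract}

\maketitle

\section{Introduction}

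Let $I$ be a finite set and let $M=(m_{ij})$ be a Coxeter matrix over $I$.
Following Tits \cite{tits81}, we call a residually connected incidence geometry
over $I$ a geometry of type $M$ if its residues of type $\{i,j\}$ are
generalized $m_{ij}$-gons. Buildings of type $M$ are examples, and the main
theorem of \cite{tits81} is a partial converse: a geometry of type $M$ is covered
by a building as soon as its residues of types $C_3$ and $H_3$ are.

This leaves the problem of what happens for diagrams that contain $C_3$ or $H_3$.
Since there are no thick buildings of type $H_3$ \cite{tits77}, it is not even
clear that thick geometries of a given type exist. For geometries with chamber
transitive automorphism group, the known classifications suggest that
exceptional behavior is confined to rank $3$. Aschbacher \cite{aschbacher} showed
that a finite one of type $C_n$ or $F_4$ with classical rank $2$ residues is either
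a building or Neumaier's geometry of type $C_3$ \cite{neumaier}. Kramer and
Lytchak \cite{kramer-lytchak} showed that the compact homogeneous ones of
irreducible spherical type with connected panels are covered by buildings, with
two exceptions, again of type $C_3$.

If no symmetry is required, examples come from free constructions. These go back
to Tits \cite{tits77,tits81}, and were carried out in \cite{kss} for diagrams
with no subdiagram $A_3$ and for the diagrams $C_n$ and $H_4$. Geometries of type
$H_3$ with the intersection property are constructed in \cite{h3note}, where the
existence question for $H_4$ is raised again. As far as we know, the existence
problem for a general diagram has remained open, and there was no example of a
thick chamber transitive geometry of type $H_4$, $F_4$ or $C_n$ ($n\ge 4$) that
is not covered by a building.

Theorem \ref{thm.trans} settles these questions. It states that for every $M$
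there is a thick chamber transitive geometry of type $M$, and that whenever $M$
contains $C_3$ or $H_3$ there is one that no building covers. Thus the hypothesis
in Tits' theorem cannot be omitted for any diagram for which it is not vacuous,
even under the assumption of chamber transitivity (Corollary \ref{cor.conv}).

The obstacle to a free construction is that residues of type $A_3$ are
Desarguesian projective spaces, and these cannot be built freely. We get around it
by making no attempt to build them. To explain the idea, consider the diagram
$C_n$. Start with a projective space of dimension $n-1$, and adjoin a set of new
elements, each incident with every subspace. The result is a building of type
$A_{n-1}\times A_1$. Now replace the bipartite graph formed by the hyperplanes and
the new elements by a covering graph, and leave everything else alone. The
projective spaces are not disturbed. We get a geometry of type $C_n$ provided that
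for every pencil of hyperplanes, the corresponding complete bipartite subgraph has
a generalized quadrangle as its inverse image.

In general we replace each finite label $m_{ij}\ge4$ by $2$, take a building of
the resulting type, and restore the labels by means of one graph covering for each
of them. We produce suitable coverings in two ways. The first gives complete
control over the residues: by Theorem \ref{thm.presc}, the new polygons can be
prescribed at will, subject only to a condition on cardinalities. For instance,
there are geometries of types $C_n$ and $F_4$ that have the same rank $2$ residues
as the split buildings over $\mathbb Q$ and are not covered by any building. This
may be compared with Ronan's construction \cite{ronan} of buildings with
prescribed residues, which requires that there be no spherical subdiagram of
rank $3$. The second way gives up this control and yields chamber transitivity
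instead. In it the ground field grows along with the geometry, and the
automorphisms are semilinear.

Two limitations should be pointed out. Our geometries are infinite, so they have
no bearing on the classification of finite ones. They are also far from having the
intersection property: in the example above, every element of the last type is
incident with every point.

The paper is organized as follows. Section \ref{sec.review} contains definitions
and a lemma on lines in buildings. In section \ref{sec.branched} we pass from graph
coverings to geometries, and in section \ref{sec.recog} we find a finite
configuration whose presence rules out a covering by a building. Section
\ref{sec.presc} contains the first construction. Section \ref{sec.scalars}
provides the facts about Kac-Moody buildings needed for the second one, which
occupies section \ref{sec.trans}.

Throughout the paper graphs have no loops or multiple edges, and a set of vertices
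is identified with the subgraph that it induces. All maps between geometries or
bipartite graphs preserve types. We assume that $|I|\ge2$.

\section{Review of geometries and buildings}\label{sec.review}

\subsection{Geometries of type $M$}
A \emph{geometry} over $I$ is a set with a type map to $I$ and a symmetric
incidence relation, such that distinct elements of the same type are never
incident. A \emph{flag} is a set $F$ of pairwise incident elements. Its
\emph{cotype} is the set of types that do not occur in it, and a \emph{chamber} is
a flag of empty cotype. If $F$ has cotype $J$, its \emph{residue} $\Res(F)$ is the
geometry over $J$ consisting of the elements outside $F$ that are incident with all
elements of $F$. We call it a $J$-residue, of rank $|J|$.

For $2\le m<\infty$, a \emph{generalized $m$-gon} is a nonempty bipartite graph of
diameter at most $m$, with no cycle of length less than $2m$ and no vertex of
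valency less than $2$. Vertices at distance $m$ are called \emph{opposite}, and
vertices at smaller distance are joined by a unique geodesic. A generalized
$\infty$-gon is a tree without end points.

A geometry is \emph{of type $M$} if every flag lies in a chamber, every residue of
rank at least $2$ is connected, and every $\{i,j\}$-residue is a generalized
$m_{ij}$-gon. It is \emph{thick} if every residue of rank $1$ has at least three
elements. We regard a building as a geometry whose elements are its vertices. The
flags are then its simplices, and the residues are again buildings
\cite[Chapter 3]{tits74}.

\subsection{Coverings by buildings}
We say that a geometry $\Gamma$ of type $M$ is \emph{covered by a building} if
there is an incidence preserving map from a building of type $M$ to $\Gamma$ that
induces isomorphisms on all residues of rank $2$ (a $2$-covering, in the
terminology of \cite{tits81}). Such a map is bijective on residues of rank $1$ and
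surjective on chambers. We will use the following two results of Tits.

\begin{theorem}[\cite{tits81,tits77}]\label{thm.tits}
\leavevmode
\begin{enumerate}
\item If $M$ has no subdiagram of type $C_3$ or $H_3$, then every geometry of type
$M$ is covered by a building.
\item There is no thick building of type $H_3$.
\end{enumerate}
\end{theorem}

\subsection{Lines in buildings}
Let $\Delta$ be a building over $I$. We write $W$ for its Weyl group, $r_i$ for the
simple reflections, $W_J$ for the subgroup generated by the $r_j$ with $j\in J$,
and $\delta$ for the Weyl distance. For $s\in I$, an \emph{$s$-line} is a set of
vertices that occurs as an $\{s\}$-residue. Different flags may give the same line.
The next lemma is well known; we include the short proof.

\begin{lemma}\label{lem.lines}
Two $s$-lines with two elements in common are equal.
\end{lemma}
\begin{proof}
Let $P,P'$ be flags of cotype $\{s\}$ whose residues both contain the distinct
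vertices $x,x'$. Consider the chambers
\[
c=P\cup\{x\},\quad c'=P\cup\{x'\},\quad d=P'\cup\{x\},\quad d'=P'\cup\{x'\}.
\]
Then $w=\delta(c,d)$ and $w'=\delta(c',d')$ lie in $W_{I\setminus\{s\}}$. Hence
lengths add in the products $wr_s$ and $r_sw'$, and both products equal
$\delta(c,d')$.

Consider the following property of a word in the alphabet $I$: the letter $s$
occurs exactly once, and every letter $j$ to the right of it has $m_{js}=2$. This
property is preserved by braid moves. One reduced word for $wr_s$ has it, and
therefore they all do. It follows that $c'$ and $d'$ are joined by a gallery whose
steps have types $j$ with $m_{js}=2$. Two consecutive chambers of this gallery
determine the same $\{s,j\}$-residue, which is a complete bipartite graph, and so
they determine the same $s$-line. Thus $\Res(P)=\Res(P')$.
\end{proof}

\section{Branched coverings of buildings}\label{sec.branched}

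\subsection{Notation}\label{sub.not}
Call a pair $e=\{s,t\}\subset I$ \emph{special} if $m_e:=m_{st}$ satisfies
$4\le m_e<\infty$. Let $M_0$ be the Coxeter matrix obtained from $M$ by replacing
$m_e$ by $2$ for every special pair. Its off-diagonal entries lie in
$\{2,3,\infty\}$. Let $\Delta$ be a thick building of type $M_0$.

For a special pair $e=\{s,t\}$ we denote by $X_e$ the incidence graph on the
vertices of $\Delta$ of types $s$ and $t$. It is connected, because any two
chambers are joined by a gallery. A \emph{block} of $X_e$ is a set of vertices that
occurs as an $e$-residue. Thus a block is a complete bipartite graph
$\beta=A_\beta\cup B_\beta$, where $A_\beta$ is an $s$-line and $B_\beta$ is a
$t$-line.

\begin{definition}
A homomorphism of graphs $\pi_e:Y_e\to X_e$ is \emph{locally injective} if it is
injective on the set of neighbors of each vertex $y$, and is a \emph{covering} if
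it maps that set bijectively onto the set of neighbors of $\pi_e(y)$. A covering is
\emph{polygonal} if $\pi_e^{-1}(\beta)$ is a generalized $m_e$-gon for every block
$\beta$.
\end{definition}

Since $X_e$ is connected, a covering with $Y_e$ nonempty is surjective.

\subsection{The geometry determined by a family of polygonal coverings}
Suppose that we are given a polygonal covering $\pi_e$ for every special pair $e$.
We define a geometry $\Gamma$ over $I$. An element of type $i$ is a tuple
\[
\bigl(x,(y_e)_{e\ni i}\bigr),
\]
where $x$ is a vertex of $\Delta$ of type $i$, the index $e$ runs over the special
pairs containing $i$, and $y_e\in\pi_e^{-1}(x)$. Two elements $(x,(y_e))$ and
$(x',(y'_e))$ of distinct types $i,j$ are incident if $x,x'$ are incident and, in
case $e=\{i,j\}$ is special, $y_e$ and $y'_e$ are adjacent. We write
$\pi:\Gamma\to\Delta$ for the projection.

\begin{proposition}\label{prop.geom}
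The geometry $\Gamma$ is thick and of type $M$. Let $F$ be a flag in $\Gamma$ of
cotype $J$.
\begin{enumerate}
\item If $J$ contains no special pair, then $\pi$ maps $\Res(F)$ isomorphically
onto $\Res(\pi F)$.
\item If $J=e$ is a special pair, then the coordinate $y_e$ identifies $\Res(F)$
with $\pi_e^{-1}(\beta)$, where $\beta=\Res(\pi F)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $(x,(y_e))$ have type $i\in J$. It lies in $\Res(F)$ if and only if
$x\in\Res(\pi F)$ and, for each special pair $e=\{i,j\}$ with $j\notin J$, the
vertex $y_e$ is adjacent to the $e$-coordinate of the element of $F$ of type $j$.
As $\pi_e$ is a covering, exactly one $y_e$ over $x$ satisfies this condition. The
coordinates $y_e$ with $e\subset J$ are unrestricted, and they are the only ones
that affect incidence within $\Res(F)$. This proves (1) and (2). It also shows that
a flag can be extended by an element of any missing type, that $\Gamma$ is thick,
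and that its residues of rank $2$ are as required.

It remains to prove that $\Res(F)$ is connected when $|J|\ge2$. It is enough to join
any two chambers containing $F$ by a gallery of chambers containing $F$. A chamber of
$\Gamma$ is the same thing as a tuple
\begin{equation}\label{eq.chamber}
\bigl(c,(\epsilon_e)_e\bigr),
\end{equation}
where $c$ is a chamber of $\Delta$ and $\epsilon_e$ is an edge of $Y_e$ lying over
the edge of $X_e$ contained in $c$. By (1), applied to residues of rank $1$,
galleries in $\Delta$ lift to $\Gamma$. We may therefore assume that our two chambers
have the same $c$. Their edges $\epsilon_e$ then agree for $e\not\subset J$, since one
end of such an edge is specified by $F$. Changing one coordinate at a time, we may
assume that they differ only in a single $\epsilon_e$, with $e\subset J$. They then
contain a common flag of cotype $e$, whose residue is connected by (2).
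\end{proof}

\section{Recognizing geometries that are not covered by buildings}\label{sec.recog}

\subsection{A lemma on polar spaces}
A thick building of type $C_3$ is the geometry of points, lines and planes of a polar
space of rank $3$ \cite[Chapter 7]{tits74}. (In this section the word ``line'' has
its usual meaning.) For a subspace $U$ we write $U^\perp$ for the set of points
collinear with all points of $U$. We recall two standard facts. If a point $p$ does
not lie in a plane $\rho$, then $p^\perp\cap\rho$ is a line. If $\rho,\tau'$ are
disjoint planes, then $U\mapsto U^\perp\cap\tau'$ is a duality from $\rho$ to
$\tau'$.

\begin{lemma}\label{lem.polar}
Let $\rho,\rho',\tau$ be planes with $\rho\cap\tau=\rho'\cap\tau=\{p\}$. Then there
is a collineation $\rho\to\rho'$ with the following property. If $l\subset\rho$ and
$l'\subset\rho'$ are lines through $p$ that are coplanar with the same line
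$n\subset\tau$ through $p$, then $l$ is mapped to $l'$.
\end{lemma}
\begin{proof}
Choose a line $N\subset\tau$ not through $p$, and a plane $\tau'\ne\tau$ containing
$N$. Then $p\notin\tau'$, so that $p^\perp\cap\tau'=N$. Hence
$\rho\cap\tau'\subset\rho\cap N=\emptyset$, and in the same way $\rho'$ is disjoint
from $\tau'$. We compose the duality $\rho\to\tau'$ with the inverse of the duality
$\rho'\to\tau'$. If $l,l',n$ are as in the statement, the points
$l^\perp\cap\tau'$ and $l'^\perp\cap\tau'$ are both equal to $n\cap N$. Therefore the
composite maps $l$ to $l'$.
\end{proof}

\subsection{Anharmonic configurations}\label{sub.anh}
Suppose that $I$ contains elements $1,2,3$ with $m_{12}=3$, $m_{23}=4$ and
$m_{13}=2$, and put $e=\{2,3\}$. Let $F_0$ be a flag in $\Delta$ of cotype
$\{1,2,3\}$. The elements of types $1$ and $2$ in $\Res(F_0)$ are the points and
lines of a projective plane $\Pi$, and they are incident with all its elements of
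type $3$. Assume that $\Pi$ is the projective plane over a field of characteristic
$0$. Fix a point $p$ of $\Pi$ and consider the block $\beta_0=\Res(F_0\cup\{p\})$.
Its vertices of type $2$ form the pencil of lines through $p$, so that any four of
them have a cross ratio.

Let $\pi_e:Y_e\to X_e$ be a polygonal covering. An \emph{anharmonic configuration}
over $\beta_0$ consists of vertices $\rho,\rho',\tau$ of type $3$ in the quadrangle
$\pi_e^{-1}(\beta_0)$, together with respective neighbors $l_i,l'_i,n_i$ for
$i=1,\dots,4$, such that
\begin{enumerate}
\item $\rho$ and $\rho'$ are opposite $\tau$,
\item $l_i$ and $l'_i$ are at distance $2$ from $n_i$, and
\item $(\pi_el_i)_i$ and $(\pi_el'_i)_i$ are quadruples of distinct lines, of which
the first has cross ratio $-1$ and the second does not.
\end{enumerate}

\begin{proposition}\label{prop.obstr}
If $Y_e$ contains an anharmonic configuration, then the geometry $\Gamma$ of
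Proposition \ref{prop.geom} is not covered by a building.
\end{proposition}
\begin{proof}
Suppose that it is. Lift $F_0\cup\{p\}$ to $\Gamma$, and from there to a flag
$\hat F\cup\{\hat p\}$ in the covering building. Then $\Res(\hat F)$ is a thick
building of type $C_3$. By Proposition \ref{prop.geom}(2) its lines and planes
through $\hat p$ are identified with the vertices of $\pi_e^{-1}(\beta_0)$.
Conditions (1) and (2) and Lemma \ref{lem.polar} give a collineation $\rho\to\rho'$
carrying each $l_i$ to $l'_i$. By Proposition \ref{prop.geom}(1) the projection to
$\Delta$ identifies both planes with $\Pi$. We obtain a collineation of $\Pi$ carrying
each $\pi_el_i$ to $\pi_el'_i$. But collineations of $\Pi$ are semilinear, and hence
preserve the cross ratio $-1$. This contradicts (3).
\end{proof}

\section{Geometries with prescribed residues}\label{sec.presc}

\subsection{Statement of the result}
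Let $\kappa$ be an infinite cardinal. In this section we assume that $\Delta$ has at
most $\kappa$ vertices, and that its $s$-lines have exactly $\kappa$ elements whenever
$s$ belongs to a special pair. A set is called \emph{small} if it has fewer than
$\kappa$ elements. We fix a special pair $e=\{s,t\}$ and write $X$, $m$ for $X_e$,
$m_e$.

\begin{theorem}\label{thm.presc}
For each block $\beta$ of $X$ let $Q_\beta$ be a generalized $m$-gon, with vertices of
types $s$ and $t$, in which every vertex has valency $\kappa$. Then there is a
polygonal covering $\pi:Y\to X$ with isomorphisms
$\phi_\beta:\pi^{-1}(\beta)\to Q_\beta$ for all $\beta$.

Moreover, given a block $\beta_0$, a finite set $S\subset Q_{\beta_0}$ and an injective
map $S\to\beta_0$, we can arrange that $\pi\circ\phi_{\beta_0}^{-1}$ extends this map.
\end{theorem}

The proof is given at the end of the section. For a single block the theorem amounts
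to partitioning an infinite polygon into ovoids and into spreads, a kind of problem
treated by transfinite induction by Cameron \cite{cameron}. Our task is to do this for
many overlapping blocks at once.

\begin{example}
By Proposition \ref{prop.geom}, there are geometries of type $C_n$ built from the
projective space over any skew field of cardinality $\kappa$ and any quadrangle of
valency $\kappa$. The same holds for $H_4$, with any pentagon of valency $\kappa$. In
type $F_4$ the two projective planes of order $\kappa$ and the quadrangle can all be
chosen independently.
\end{example}

\subsection{Generic vertices}
Let $Q$ be one of the polygons $Q_\beta$ and let $S\subset Q$ be small. We call a
vertex $q\notin S$ \emph{generic over $S$} if it has at most one neighbor in $S$, and
every common neighbor of $q$ and a vertex of $S$ belongs to $S$.

\begin{lemma}\label{lem.generic}
Every $v_0\in S$ has a neighbor that is generic over $S$. There are also vertices of
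either type at distance at least $3$ from $S$; these are generic over $S$ and have no
neighbor in $S$.
\end{lemma}
\begin{proof}
Let $v_0$ be any vertex. Since $S$ is small, $v_0$ has a neighbor $q$ that lies on none
of the geodesics from $v_0$ to the vertices $v\in S$ with $d(v_0,v)<m$. For these $v$ we
have $d(q,v)=d(v_0,v)+1$, and for the remaining $v\in S$ we have $d(q,v)=m-1\ge3$. If
$v_0\in S$, it follows that $q$ is generic, since two vertices have at most one common
neighbor. Repeating the step three or four times proves the second statement.
\end{proof}

\begin{corollary}\label{cor.classical}
In the situation of subsection \ref{sub.anh}, the covering in Theorem \ref{thm.presc}
can be chosen so that $\Gamma$ is not covered by a building, whatever the polygons
$Q_\beta$ are.
\end{corollary}
\begin{proof}
By Lemma \ref{lem.generic} there are pairwise opposite vertices $\rho,\rho',\tau$ of
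type $3$ in $Q_{\beta_0}$. Choose four neighbors $n_i$ of $\tau$, and let $l_i$, $l'_i$
be the neighbors of $\rho$, $\rho'$ on the geodesics to $n_i$. These eight vertices are
distinct. By the last part of the theorem we may prescribe their images in $\beta_0$ so
as to get an anharmonic configuration. Now apply Proposition \ref{prop.obstr}.
\end{proof}

\subsection{Partial coverings}
Consider a small graph $Y$, a homomorphism $\pi:Y\to X$, and a small set of blocks,
which we call \emph{active}. Put $Y_\beta=\pi^{-1}(\beta)$. Suppose that for each active
$\beta$ we are given an isomorphism $\phi_\beta$ from $Y_\beta$ onto an induced subgraph
of $Q_\beta$. A \emph{connection} between distinct vertices $y,y'$ of $Y$ is either
\begin{itemize}
\item a common neighbor of $y$ and $y'$ in $Y$, or
\item an active block $\beta$ such that $y,y'\in Y_\beta$ and $\phi_\beta(y)$,
$\phi_\beta(y')$ have a common neighbor outside $\phi_\beta(Y_\beta)$.
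\end{itemize}
A connection of the second kind records a common neighbor that will have to be added
later. We call these data a \emph{partial covering} if the following conditions hold.
\begin{enumerate}
\item[(P1)] Any two vertices have at most one connection.
\item[(P2)] Two vertices that have a connection have distinct images under $\pi$.
\item[(P3)] If $\beta$ is not active, then $Y_\beta$ is a forest.
\end{enumerate}

Suppose that a vertex $z$ is added to $Y$, that $\beta$ is an active block containing
$\pi(z)$, and that $z$ has at most one neighbor in $Y_\beta$. By Lemma
\ref{lem.generic} we can extend $\phi_\beta$ by sending $z$ to a vertex that is generic
over the old image and has the correct neighbor in it, if any. We call this a
\emph{generic extension}. After a generic extension, $\beta$ is not a connection between
$z$ and any other vertex, nor has it become a connection between two old vertices.

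\subsection{Two easy extensions}
In this subsection and the next we fix a partial covering.

\begin{lemma}\label{lem.activate}
Any block $\beta$ can be made active, without changing $Y$.
\end{lemma}
\begin{proof}
Suppose that $\beta$ is not active. Well-order the forest $Y_\beta$ so that each vertex
has at most one earlier neighbor, and define $\phi_\beta$ by successive generic
extensions. No connection is created.
\end{proof}

\begin{lemma}\label{lem.lift}
Let $y\in Y$, and let $x$ be a neighbor of $\pi(y)$. Then the partial covering has an
extension in which $y$ has a neighbor over $x$.
\end{lemma}
\begin{proof}
If there is no such neighbor, add a vertex $z$ over $x$, adjacent only to $y$, and extend
$\phi_\beta$ generically for all active $\beta$ containing $x$. The only new connections
are provided by $y$, between $z$ and the old neighbors of $y$. None of these lies over
$x$, and no cycle is created. Thus (P1)--(P3) continue to hold.
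\end{proof}

\subsection{Key lemma}
The remaining kind of extension is the one that creates cycles.

\begin{lemma}\label{lem.key}
Let $\beta$ be active and let $q\in Q_\beta$. Then the partial covering has an extension
in which $q$ lies in the image of $\phi_\beta$.
\end{lemma}
\begin{proof}
We may assume that $q$ is not in the image and has type $s$. Let $N$ be the set of
$y\in Y_\beta$ such that $\phi_\beta(y)$ is adjacent to $q$. The block $\beta$ is a
connection between any two vertices of $N$. By (P1) they have no other connection, and by
(P2) the map $\pi$ is injective on $N$.

Call an $s$-line $A\ne A_\beta$ \emph{forbidden} if it is contained in an active block or
contains two elements of $\pi(Y)$. By Lemma \ref{lem.lines} the forbidden lines form a
small set, and each meets $A_\beta$ in at most one element. Hence there is
$x\in A_\beta$ that lies neither in $\pi(Y)$ nor on a forbidden line. Add a vertex $z$
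over $x$ with set of neighbors $N$, and put $\phi_\beta(z)=q$.

Let $\beta'\ne\beta$ be an active block containing $x$. By the choice of $x$ we have
$A_{\beta'}=A_\beta$. Therefore $B_{\beta'}\ne B_\beta$, and these two lines share at most
one element. Since $\pi$ is injective on $N$, the vertex $z$ has at most one neighbor in
$Y_{\beta'}$. We extend $\phi_{\beta'}$ generically.

We check (P1) and (P2). For two vertices of $N$ the connection $\beta$ has been replaced
by the connection $z$. No other pair of old vertices has gained a connection. Now consider
$z$ and an old vertex $y$. Their images differ, since $x$ is new. They have at most one
common neighbor, since $y$ is not a connection between two vertices of $N$. The only block
that can be a connection between them is $\beta$. If $y\in Y_\beta$ and $y,z$ have a common
neighbor $y'\in N$, then $\phi_\beta(y')$ is the unique common neighbor of $\phi_\beta(y)$
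and $q$, so that $\beta$ is not a connection. Thus (P1) and (P2) hold.

Finally, suppose that a cycle lies over a block $\beta'$ that is not active. It must pass
through $z$. The two neighbors of $z$ on the cycle have distinct images in
$B_\beta\cap B_{\beta'}$. Hence $B_{\beta'}=B_\beta$, and so $A_{\beta'}\ne A_\beta$. By (P1)
the cycle has length at least $6$, and therefore contains two old vertices of type $s$ with a
common neighbor. Their images are distinct by (P2). So $A_{\beta'}$ is a forbidden line
containing $x$, a contradiction. This proves (P3).
\end{proof}

\subsection{Proof of Theorem \ref{thm.presc}}
Begin with $Y=S$ and the given map to $\beta_0$, with $\beta_0$ as the only active block and
$\phi_{\beta_0}$ the inclusion. Conditions (P1) and (P2) are clear. Any other block contains at
most one element of $A_{\beta_0}$ or at most one element of $B_{\beta_0}$, which gives (P3).

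We take all vertices from a fixed set $\Omega\supset S$ of cardinality $\kappa$. Consider the
tasks of activating a block $\beta$, of giving $y\in\Omega$ a neighbor over $x\in X$, and of
putting $q\in Q_\beta$ into the image of $\phi_\beta$. There are $\kappa$ of them. List them in
a sequence of length $\kappa$ in which each occurs cofinally. Go through the list, carrying out
a task by Lemma \ref{lem.activate}, \ref{lem.lift} or \ref{lem.key} whenever the hypotheses of
that lemma are met, and taking unions at limit ordinals. A failure of (P1)--(P3) in a union would
already occur at an earlier step. Each step adds at most one vertex or one active block, so the
data remain small until the end.

In the final union every block is active and every $\phi_\beta$ is surjective. The map $\pi$ is
surjective on sets of neighbors by construction, and injective on them by (P2). \qed

\section{Extension of scalars in Kac-Moody buildings}\label{sec.scalars}

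\subsection{Review of Kac-Moody buildings}\label{sub.km}
From now on a \emph{field} is a countable extension of $k_0=\overline{\mathbb Q}$, and
homomorphisms of fields are $k_0$-linear. Consider the symmetric generalized Cartan matrix with
off-diagonal entries $0,-1,-2$ where $M_0$ has entries $2,3,\infty$. Let $k\mapsto G(k)$ be the
associated split simply connected Kac-Moody group. We need the following standard facts (see
\cite{tits87} and \cite[Chapter 8]{abramenko-brown}).

The group $G(k)$ acts chamber transitively on a countable thick building $\Delta(k)$ of type
$M_0$, whose residues of type $A_2$ are projective planes over $k$. There is a base chamber
$c_0=\{x_i\}_{i\in I}$. For each $i$ there are an element $\dot r_i\in G(k_0)$ and a homomorphism
$u_i$ from the additive group of $k$ to the stabilizer of $c_0$, such that
$a\mapsto u_i(a)\dot r_ic_0$ is a bijection from $k$ to the set of chambers other than $c_0$ that
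are $i$-adjacent to $c_0$. All this is functorial in $k$ and commutes with increasing unions. For
$k\subset k'$ the map $\Delta(k)\to\Delta(k')$ preserves Weyl distances.

The Weyl distance between two chambers determines whether given vertices of them are equal, are
incident, or lie on a common line. So $\Delta(k)$ is a subgeometry of $\Delta(k')$. Using Lemma
\ref{lem.lines}, we also see that each line $A$ of $\Delta(k)$ lies in a unique line $A(k')$ of
$\Delta(k')$, that
\begin{equation}\label{eq.rational}
A(k')\cap\Delta(k)=A,
\end{equation}
and that every line of $\Delta(k')$ containing two vertices of $\Delta(k)$ is of the form $A(k')$.
For a block $\beta$ we get a block $\beta(k')=A_\beta(k')\cup B_\beta(k')$. Finally, put
$p_s(a)=u_s(a)\dot r_sx_s$. For every $s$-line $A$ of $\Delta(k)$ there is $h\in G(k)$ such that,
for all $k'\supset k$,
\begin{equation}\label{eq.param}
A(k')=\{hx_s\}\cup\{hp_s(a):a\in k'\},
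\end{equation}
the listed vertices being distinct.

\subsection{Semilinear actions}
A \emph{semilinear action} of a group $\Phi$ on $\Delta(k)$ is a homomorphism
\[
\Phi\to G(k)\rtimes\Aut(k),\qquad \varphi\mapsto(a_\varphi,\sigma_\varphi).
\]
The element $\varphi$ acts by $x\mapsto a_\varphi\sigma_\varphi(x)$. A semilinear action on
$\Delta(k')$ \emph{extends} this one if it has the same elements $a_\varphi$ and its field
automorphisms extend the $\sigma_\varphi$.

\begin{lemma}\label{lem.points}
Let $\Phi$ act semilinearly on $\Delta(k)$. Let $Z$ be a countable $\Phi$-set, and let
$z\mapsto A_z$ be an equivariant map from $Z$ to the set of lines of $\Delta(k)$. Then the action
extends to some $\Delta(k')$ in such a way that there is an injective equivariant map
$z\mapsto v_z$ with $v_z\in A_z(k')\setminus\Delta(k)$.
\end{lemma}
\begin{proof}
Let $k'=k(\xi_z:z\in Z)$, with independent variables $\xi_z$. If $A_z$ has type $s$, choose $h_z$
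for it as in \eqref{eq.param} and put $v_z=h_zp_s(\xi_z)$. By \eqref{eq.rational} and
\eqref{eq.param}, for any intermediate field $K$ we have
\begin{equation}\label{eq.fod}
v_z\in\Delta(K)\iff\xi_z\in K.
\end{equation}
In particular the $v_z$ are distinct and do not lie in $\Delta(k)$.

Let $\varphi\in\Phi$. The vertex $a_\varphi^{-1}v_{\varphi z}$ lies on the extension of the line
$\sigma_\varphi(A_z)$, so it equals $\sigma_\varphi(h_z)p_s(\eta_z)$ for a unique $\eta_z\in k'$. It
belongs to $\Delta(K)$ if and only if $\eta_z\in K$. Comparing with \eqref{eq.fod}, we find that
$k(\eta_z)=k(\xi_{\varphi z})$. Therefore $\xi_z\mapsto\eta_z$ extends $\sigma_\varphi$ to an
automorphism $\sigma'_\varphi$ of $k'$. It is the only extension for which
$a_\varphi\sigma'_\varphi(v_z)=v_{\varphi z}$ for all $z$, and this uniqueness shows that
$\varphi\mapsto(a_\varphi,\sigma'_\varphi)$ is a homomorphism.
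\end{proof}

\subsection{Two copies of a building that meet in one chamber}
Write $I=\{1,\dots,n\}$.

\begin{lemma}\label{lem.chamber}
Let $K$ be a field, let $\xi_1,\dots,\xi_n$ be independent variables, and put
$b=u_1(\xi_1)\cdots u_n(\xi_n)$. Then, inside $\Delta(K(\xi_1,\dots,\xi_n))$, we have
$\Delta(K)\cap b\Delta(K)=c_0$.
\end{lemma}
\begin{proof}
Clearly $b$ fixes $c_0$. Suppose that $bx=x'$ with $x,x'\in\Delta(K)$. Apply the $K$-automorphism
that doubles $\xi_n$ and fixes the other variables. We get $bu_n(\xi_n)x=x'$, and so $u_n(\xi_n)$
fixes $x$. We may now drop the last factor of $b$ and repeat the argument. Thus every $u_i(\xi_i)$
fixes $x$, and $x'=x$.

Let $d$ be the chamber containing $x$ that is nearest to $c_0$. Each $u_i(\xi_i)$ fixes $c_0$ and
$d$, and hence fixes every minimal gallery between them, such a gallery being determined by its
type. If $d\ne c_0$, then for some $i$ the element $u_i(\xi_i)$ fixes a chamber of the form
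$u_i(a)\dot r_ic_0$, which is absurd. Therefore $x\in c_0$.
\end{proof}

\subsection{Adjoining an automorphism}\label{sub.tree}
Let $\Phi$ be a countable group and put $\Phi'=\Phi*\langle g\rangle$, where $\langle g\rangle$ is
infinite cyclic. Let $T$ be the Bass-Serre tree of $\Phi'$, viewed as an HNN extension of $\Phi$
over the trivial subgroup \cite{serre}. Its set of vertices is $\Phi'/\Phi$, its set of edges is
$\Phi'$, and the edge $w$ joins $w\Phi$ to $wg\Phi$.

\begin{proposition}\label{prop.hnn}
Let $\Phi$ act semilinearly on $\Delta(k)$, and let $c_1,c_2$ be chambers of $\Delta(k)$. Then there
is a semilinear action of $\Phi'$ on some $\Delta(k')$, extending the action of $\Phi$, with the
following two properties.
\begin{enumerate}
\item $gc_1=c_2$.
\item For a vertex $v=w\Phi$ of $T$ put $\Delta_v=w\Delta(k)$. If the edge $w_0$ of $T$ separates
$v$ from $v'$, then $\Delta_v\cap\Delta_{v'}\subset w_0c_2$.
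\end{enumerate}
\end{proposition}
\begin{proof}
The fibers of $\Phi'\times_\Phi k\to\Phi'/\Phi$ are fields $k_v$, permuted by $\Phi'$, and the fiber
over the trivial coset is $k$. Since $k_0$ is algebraically closed, their tensor product over $k_0$
is a domain. Let $k'$ be obtained from its fraction field by adjoining independent variables
$\xi_{w,i}$, for $w\in\Phi'$ and $i\in I$. Then $\Phi'$ acts on $k'$ by automorphisms $\sigma_w$, with
$\sigma_w(\xi_{w',i})=\xi_{ww',i}$. Put $b_w=u_1(\xi_{w,1})\cdots u_n(\xi_{w,n})$.

Choose $h_1,h_2\in G(k)$ with $h_jc_0=c_j$. Keep the given elements $a_\varphi$ for
$\varphi\in\Phi$, and put
\[
a_g=h_2\,b_1\,\sigma_g(h_1)^{-1}.
\]
As $\Phi'$ is a free product, this defines a semilinear action $w\mapsto(a_w,\sigma_w)$. It satisfies
(1) because $b_1$ fixes $c_0$.

In proving (2) we may translate by $w_0^{-1}$, and so assume that $w_0=1$. Let $K\subset k'$ be
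generated by all the $k_v$ and all the $\xi_{w,i}$ with $w\ne1$. We have
$a_{w\varphi}=a_w\sigma_w(a_\varphi)$, so the coset $a_wG(K)$ depends only on the vertex $w\Phi$. We also
have
\[
a_{wg}=a_w\,\sigma_w(h_2)\,b_w\,\sigma_{wg}(h_1)^{-1},
\]
so this coset does not change along any edge $w\ne1$. It is therefore $G(K)$ on one side of the edge
$1$ and $h_2b_1G(K)$ on the other. Since $\Delta_v=a_w\Delta(k_v)$ for $v=w\Phi$, we conclude from Lemma
\ref{lem.chamber} that
\[
\Delta_v\cap\Delta_{v'}\subset\Delta(K)\cap h_2b_1\Delta(K)=h_2c_0=c_2.\qedhere
\]
\end{proof}

\section{Chamber transitive geometries}\label{sec.trans}

\subsection{Statement of the result}

\begin{theorem}\label{thm.trans}
For every Coxeter matrix $M$ over a finite set there is a countable thick geometry of type $M$ whose
automorphism group is transitive on chambers. If $M$ has a subdiagram of type $C_3$ or $H_3$, the
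geometry can be chosen so that it is not covered by a building.
\end{theorem}

Together with Theorem \ref{thm.tits}(1) this gives the following.

\begin{corollary}\label{cor.conv}
The following conditions on $M$ are equivalent.
\begin{enumerate}
\item Every geometry of type $M$ is covered by a building.
\item Every thick chamber transitive geometry of type $M$ is covered by a building.
\item $M$ has no subdiagram of type $C_3$ or $H_3$.
\end{enumerate}
\end{corollary}

We will obtain the polygonal coverings as unions of increasing sequences of graphs. One of the steps is
an equivariant form of Tits' free completion of polygons \cite{tits77}. Another uses the device of
Higman, Neumann and Neumann \cite{hnn} of freely adjoining an element that carries one object to another.
For homogeneous polygons of arbitrary gonality, which is the case of rank $2$, see \cite{tits77} and
\cite{tent}.

\subsection{Stages}
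We write $X_e(k)$ for the graph $X_e$ formed from $\Delta(k)$. A \emph{stage} consists of a field $k$, a
countable group $\Phi$ acting semilinearly on $\Delta(k)$, and, for every special pair $e=\{s,t\}$, a
nonempty countable graph $Y_e$ with an action of $\Phi$ and an equivariant homomorphism
$\pi_e:Y_e\to X_e(k)$, such that
\begin{enumerate}
\item[(S1)] $\pi_e$ is locally injective, and
\item[(S2)] for every $s$-line $A$ and every $t$-line $B$, the graph $\pi_e^{-1}(A\cup B)$ has no cycle of
length less than $2m_e$.
\end{enumerate}
A stage is \emph{extended} by enlarging the field, the group and the graphs, compatibly with the actions and
the maps $\pi_e$. A \emph{chamber} of a stage is a tuple as in \eqref{eq.chamber}.

By (S1), the image of a cycle of $Y_e$ contains at least two vertices of each type. So if a cycle lies over
a union of two lines of $\Delta(k')$, where $k'\supset k$, then by subsection \ref{sub.km} it lies over a union
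of two lines of $\Delta(k)$. In other words, enlarging the field does not affect (S2). We will use this remark
without further comment.

\subsection{Three ways to extend a stage}

\begin{lemma}\label{lem.T1}
Every stage has an extension in which each old vertex $y\in Y_e$ has a neighbor over each neighbor of
$\pi_e(y)$ in $X_e(k)$.
\end{lemma}
\begin{proof}
For every missing neighbor attach a new vertex of valency $1$. The group $\Phi$ permutes the new vertices, and
no cycle is created.
\end{proof}

Let $\beta$ be a block of $X_e(k)$. We call an unordered pair of vertices of $\pi_e^{-1}(\beta)$ \emph{distant
over $\beta$} if their distance in that graph is greater than $m_e$ (possibly infinite), and their types allow
them to be the ends of a path of length $m_e-1$.

\begin{lemma}\label{lem.T2}
Every stage has an extension, with field $k'$, in which each pair that was distant over a block $\beta$ of
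$X_e(k)$ is joined by a path of length $m_e-1$ over $\beta(k')$.
\end{lemma}
\begin{proof}
For every $e$, every $\beta$, and every pair that is distant over $\beta$, attach a new path of length $m_e-1$
between the two vertices. We say that this path belongs to $\beta$. The interior vertices of the new paths form a
countable $\Phi$-set $Z$. For $z\in Z$ let $A_z$ be the line of the same type as $z$ in the block to which its path
belongs. Apply Lemma \ref{lem.points} and put $\pi_e(z)=v_z$. This defines equivariant homomorphisms, since
$\beta(k')$ is a complete bipartite graph.

Fix $e$ and write $m=m_e$. The $v_z$ are distinct and lie outside $\Delta(k)$. Since $m-1\ge3$, no new vertex has
two old neighbors. Hence (S1) holds. For the same reasons the image of each new path contains two vertices of each
type.

To check (S2), consider a cycle over a union $A\cup B$ of lines of $\Delta(k')$. We may assume that it contains a new
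vertex, and hence a whole new path, belonging to $\beta$ say. Lemma \ref{lem.lines} shows that
$A\cup B=\beta(k')$. By \eqref{eq.rational} all new paths in the cycle belong to $\beta$, and its old vertices lie over
$\beta$. If there is just one new path, the cycle has length at least $(m-1)+(m+1)$. If there are more, its length
exceeds $2(m-1)$, because two new paths belonging to $\beta$ never have the same pair of ends. Being even, the length
is then at least $2m$.
\end{proof}

\begin{lemma}\label{lem.T3}
Let $(c_1,(\epsilon^1_e))$ and $(c_2,(\epsilon^2_e))$ be chambers of a stage. Then the stage has an extension in which
these two chambers lie in the same orbit.
\end{lemma}
\begin{proof}
Take $\Phi'$, $T$ and $k'$ as in Proposition \ref{prop.hnn}, and fix $e$. The graph $\Phi'\times_\Phi Y_e$ is a disjoint
union of copies $Y_v$ of $Y_e$, one for each vertex $v$ of $T$. For each edge $w$ of $T$ we identify the edge
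$w\epsilon^2_e$ of $Y_{w\Phi}$ with the edge $wg\epsilon^1_e$ of $Y_{wg\Phi}$, ends included. We call the resulting edge
the \emph{seam} of $w$, and the resulting graph $Y'_e$.

Since $T$ is a tree, each $Y_v$ embeds in $Y'_e$. For a vertex $y$ of $Y'_e$, the $v$ with $y\in Y_v$ form a subtree
$T_y$, whose edges are those whose seams contain $y$. The group $\Phi'$ acts on $Y'_e$, with $g\epsilon^1_e=\epsilon^2_e$.
Because $gc_1=c_2$, the map $\pi_e$ extends equivariantly to $Y'_e$. It maps $Y_v$ into $\Delta_v$, and the seam of $w$
into the chamber $wc_2$.

We check (S1). Let $yz$ be an edge of $Y_v$ and $yz'$ an edge of $Y_{v'}$, with $\pi_e(z)=\pi_e(z')$. We prove that $z=z'$
by induction on the distance from $v$ to $v'$, the case $v=v'$ being known. Let $w$ be the first edge on the path from $v$
to $v'$. This path lies in $T_y$, so the seam of $w$ has the form $yz''$. By Proposition \ref{prop.hnn}(2) the vertex
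$\pi_e(z)$ belongs to $wc_2$. So does $\pi_e(z'')$, which has the same type, and hence the two are equal. Local injectivity
on $Y_v$ gives $z=z''$. Thus $yz$ is also an edge of the next copy along the path, and the induction hypothesis applies.

We check (S2). Take a shortest cycle over a given union of two lines. It has no chord. Suppose that it contains vertices
$y,y'$ for which $T_y$ and $T_{y'}$ are disjoint, and let $w$ be an edge of $T$ separating these subtrees. The two ends of the
seam of $w$ are different from $y,y'$, and every path from $y$ to $y'$ passes through one of them. Hence each of the two arcs
of the cycle between $y$ and $y'$ contains one end, and the seam is a chord. This contradiction shows that the subtrees $T_y$,
for $y$ on the cycle, meet pairwise. They therefore have a common vertex $v$. The cycle then lies in $Y_v$, a translate of
$Y_e$, and so its length is at least $2m_e$.
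\end{proof}

\subsection{Proof of Theorem \ref{thm.trans}}
We begin with the field $k_0$, the trivial group, and a single vertex for each $Y_e$. If $M$ has a subdiagram of type $C_3$, we
modify one of these graphs. With the notation of subsection \ref{sub.anh}, applied to $\Delta(k_0)$, we take for $Y_{\{2,3\}}$
the graph consisting of the paths
\[
\rho,\,l_i,\,\alpha_i,\,n_i,\,\tau\qquad\text{and}\qquad\rho',\,l'_i,\,\alpha'_i,\,n_i\qquad(i=1,\dots,4),
\]
all the named vertices being distinct. Its shortest cycles have length $8$. We map it injectively to $\beta_0$, in such a way
that the $l_i$ go to a quadruple of lines with cross ratio $-1$ and the $l'_i$ do not. In either case we have a stage.

Now extend this stage by applying Lemmas \ref{lem.T1}, \ref{lem.T2} and \ref{lem.T3} in rotation, infinitely often. Each stage has
countably many chambers, so we can arrange that every pair of chambers that ever appears is eventually treated by Lemma
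\ref{lem.T3}. Let $k$, $\Phi$, $Y_e$ be the unions of the fields, groups and graphs. They form a stage in which $\Phi$ is
transitive on chambers. By (S1) and Lemma \ref{lem.T1} each $\pi_e:Y_e\to X_e(k)$ is a covering, and in particular is surjective.

We claim that $\pi_e$ is polygonal. Let $\beta$ be a block of $X_e(k)$. The graph $\pi_e^{-1}(\beta)$ is nonempty, its vertices have
infinite valency, and it has no cycle of length less than $2m_e$. Suppose that two of its vertices are at distance greater than
$m_e$. If their types do not allow a path of length $m_e-1$, their distance is at least $m_e+2$, and we replace one of them by a
neighbor. In this way we get a pair that is distant over $\beta$. At every sufficiently late stage this pair is present, $\beta$
comes from a block of that stage, and the pair is distant over that block. But then Lemma \ref{lem.T2} has joined the pair by a
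path of length $m_e-1$ over $\beta$. This contradiction proves the claim.

Proposition \ref{prop.geom}, applied to $\Delta(k)$ and the coverings $\pi_e$, now yields a countable thick geometry $\Gamma$ of
type $M$. The group $\Phi$ acts on $\Gamma$ by automorphisms, and by \eqref{eq.chamber} it is transitive on chambers.

If $M$ has a subdiagram of type $H_3$, then a building covering $\Gamma$ would have a thick residue of type $H_3$, contrary to
Theorem \ref{thm.tits}(2). If $M$ has a subdiagram of type $C_3$, then our initial graph lies in the quadrangle over $\beta_0(k)$.
In a generalized quadrangle the ends of a path of length $4$ are opposite, so this graph provides an anharmonic configuration.
By Proposition \ref{prop.obstr} no building covers $\Gamma$. \qed

\end{document}
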